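\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,lmodern}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\PAlg}{P\text{-}\mathrm{Alg}}
\newcommand{\gphi}{g_{P,X}^{\varphi}}
\newcommand{\gplus}{g_{P^+,X}^{\varphi^+}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
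\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\haut}{haut}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Derived deformations of algebraic structures]{A short proof of the Ginot--Yalin theorem on derived deformations of algebraic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginot and Yalin computed the Lie algebra of the derived formal group of homotopy automorphisms of an algebra over a properad. It is the deformation complex of Merkulov's plus construction, or equivalently a twisted semi-direct product of the usual deformation complex with the endomorphisms of the underlying complex.

We give a short proof, valid also for props, in which the equivalence is induced by sending a Maurer--Cartan element to the algebra it defines. The main homotopical input is the fiber sequence of Rezk and Yalin. We prove it as well, from one factorization lemma applied in categories of diagrams. An example shows that the usual restriction on operations without inputs or without outputs cannot be dropped.
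\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A differential graded algebra or bialgebra $A=(X,\varphi)$ can be deformed in two ways. One may move the operations $\varphi$ and keep the complex $X$ fixed, or one may deform $A$ in the $\infty$-category of algebras \emph{up to quasi-isomorphism}. The first problem is controlled by the convolution $L_\infty$-algebra $\gphi$ of \cite{Mar,MV}. The main theorem of Ginot and Yalin \cite{GY} says that, to obtain the Lie algebra of the second problem, it is enough to let the differential of $X$ move too. Our purpose is to prove this theorem directly.

We describe the existing proof in \S\ref{SS:motiv}, the new one in \S\ref{SS:main}, and what it owes to earlier work in \S\ref{SS:credit}.

\subsection{Motivations}\label{SS:motiv}

Algebras over an operad form a model category, and their deformations can be studied on a cofibrant resolution \cite{Hin2}. Algebras over a properad have no such resolutions in general. Their homotopy automorphisms are defined by an abstract localization, and the difficulty is to connect this localization with a Maurer--Cartan equation.

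The proof in \cite{GY} starts from Yalin's extension to props of a fiber sequence of Rezk. That extension takes two papers \cite{Yal1,Yal2}, which construct functorial factorizations of algebras by means of props of diagrams and universal categories of twisted sums. Ginot and Yalin then build an $\infty$-action of the homotopy automorphisms of $X$ on the space of algebra structures, and identify its Borel construction. Finally they compare the result with the plus construction. This uses an operad of differentials, Fresse's description of homotopies between operad morphisms, and Lurie's deformation theory of objects in a category. The proof below uses none of these results or constructions.

\subsection{Main results}\label{SS:main}

Let $P=(\mathcal F(V),\partial)$ be a cofibrant quasi-free prop or properad over a field of characteristic zero. This is the resolution written $P_\infty$ in \cite{GY}. We assume that $P$ is \emph{reduced on one side}: either every generator has an output, or every generator has an input. This convention is also that of \cite{HLV}. It allows algebras with a unit and coalgebras with a counit, and it covers the applications of \cite{GY} to $E_n$-algebras, Poisson algebras and the Gerstenhaber--Schack complex. It is not stated in \cite{GY}, but the theorem is false if it is simply omitted (Example~\ref{E:counter}).

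Let $A=(X,\varphi)$ be a $P$-algebra. There is no finiteness or boundedness assumption on $V$ or on $X$. For an Artinian cdga $R$, let $G_P(A)(R)$ be the group of self-equivalences of $A\otimes R$ in the $\infty$-category of $R$-linear $P$-algebras. Let $\widehat G_P(A)(R)$ be the homotopy fiber of $G_P(A)(R)\to G_P(A)(\K)$. For the initial prop $I$, whose algebras are complexes, this gives the homotopy automorphisms $G_I(X)$ of the complex $X$.

\begin{thm}[Ginot--Yalin; see Proposition~\ref{P:plus} and Theorem~\ref{T:main}]\label{T:intro}\leavevmode
\begin{enumerate}
\item The functor $G_P(A)$ is infinitesimally cohesive, and $\widehat G_P(A)$ is a derived formal group.
\item Forgetting the algebra structure induces a fiber sequence
\[
\gphi\longrightarrow \Lie\big(\widehat G_P(A)\big)\longrightarrow \Lie\big(\widehat G_I(X)\big)\simeq\End(X).
\]
\item There are equivalences of $L_\infty$-algebras
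\[
\Lie\big(\widehat G_P(A)\big)\simeq\gplus\cong\gphi\rtimes_\xi\End(X).
\]
\end{enumerate}
\end{thm}

The proof rests on two observations. The first is that an $l$-simplex of the Maurer--Cartan space of $\gplus\otimes\mm_R$ \emph{is} a $P$-algebra over $R\otimes\Omega_l$, where $\Omega_l$ is the cdga of polynomial forms on the $l$-simplex. The classification space of algebras does not change when $R$ is replaced by $R\otimes\Omega_l$. Hence there is a tautological map from the base component of the Maurer--Cartan space to the classification space. The five lemma shows that it is an equivalence on loop spaces. Since it is defined before taking loops, it respects the group structures automatically.

This argument needs the following statement.

\begin{thm}[See Theorem~\ref{T:Rezk} and Proposition~\ref{P:core}]\label{T:intro2}
Let $S$ be a cdga and let $\M_S$ be the category of cofibrant $S$-modules.
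\begin{enumerate}
\item \emph{(Rezk, Yalin)} The forgetful map $\N w\PAlg(\M_S)\to\N w\M_S$ has homotopy fiber $\Map(P,\End_M)$ over $M$.
\item The space $\N w\PAlg(\M_S)$ is the maximal $\infty$-groupoid of the localization $\PAlg(\M_S)[w^{-1}]$.
\end{enumerate}
\end{thm}

The second observation gives a short proof of it. A single morphism of $P$-algebras is easy to factor, by one lifting argument which works in an abstract symmetric monoidal dg category. Diagrams in such a category form a category of the same kind. So the factorization of a single morphism already provides \emph{functorial} factorizations.

\subsection{Relation with earlier work}\label{SS:credit}

Theorem~\ref{T:intro} consists of Theorems 0.1--0.3 of \cite{GY}, where it is also proved by comparing fiber sequences. The plus construction is Merkulov's \cite{Mer}, and twisted semi-direct products come from \cite{Tan,Ber}. The three steps in our proof of Theorem~\ref{T:intro2}(1) are those of Rezk's thesis \cite{Rez1}. Yalin \cite{Yal1,Yal2} saw that functorial path objects and factorizations suffice to carry them out for props. The lifting argument is an instance of Fresse's method of endomorphism props of diagrams \cite{Fre}, applied to Brown's factorization \cite{Bro}. The use of polynomial forms to compare Maurer--Cartan spaces with categories of algebras goes back to Hinich \cite{Hin1,Hin2} in the operadic case. Hoffbeck, Leray and Vallette \cite{HLV} relate zigzags of quasi-isomorphisms of properadic algebras to $\infty$-morphisms, which we shall not need.

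What is added here is the two shortcuts above, a proof of Theorem~\ref{T:intro2}(2), and Example~\ref{E:counter}. The identification in Theorem~\ref{T:intro2}(2) is used in \cite{GY}, and we include an argument because it fails for general relative categories. The standard results that we quote are stated in the Appendix as (A1)--(A5).

\section*{Notations and conventions}

\begin{itemize}
\item The ground field $\K$ has characteristic zero. Complexes are unbounded, differentials have degree $1$, and $Z^i$ denotes cocycles of degree $i$.

\item As in \cite{Pri1,Pri2}, an \emph{Artinian} cdga is a finite-dimensional cdga $R=\K\oplus\mm_R$ in degrees $\le0$ with $\mm_R$ a nilpotent dg ideal. See also Remark~\ref{R:artin}.

\item For a functor $F$ from Artinian cdgas to pointed spaces, we put $\widehat F(R)=\hofib(F(R)\to F(\K))$. Based loops are written $\Omega_*$, and $\Omega_\bullet$ is the simplicial cdga of polynomial forms.

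\item The component $Q(m,n)$ of a prop has $m$ inputs and $n$ outputs. A properad is replaced by the prop it generates. This changes neither its generators nor its morphisms to props, and it preserves cofibrancy. We put $\Map(P,Q)=\Mor(P,Q\otimes\Omega_\bullet)$.

\item The nerve is written $\N$, the subcategory of weak equivalences $w$, and the realization of a simplicial space $|-|$. We enlarge the universe when a category has to be small.

\item For a cdga $S$, we write $\M_S$ for the symmetric monoidal dg category of cofibrant $S$-modules. Its quasi-isomorphisms are its chain homotopy equivalences. As in \cite[\S2.3]{GY}, the $\infty$-category of $S$-linear $P$-algebras is $\PAlg(\M_S)[w^{-1}]$. We make base change strictly functorial by presenting modules as retracts of graded free ones, with differentials and idempotents recorded as matrices.
\end{itemize}

\section{Formal moduli problems and deformation complexes}\label{S:MC}

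In this section we describe the Maurer--Cartan spaces of the three $L_\infty$-algebras $\gphi$, $\gplus$ and $\End(X)$. By (A1), a derived formal group has Lie algebra $g$ when it is equivalent, as a group, to $R\mapsto\Omega_*\MC_\bullet(g\otimes\mm_R)$. Here $\MC_\bullet(-)=\MC(-\otimes\Omega_\bullet)$.

\subsection{Deformations of a morphism of props}

Tensoring with $\Omega_l$ does not commute with infinite products. The next lemma shows that this is harmless.

\begin{lem}\label{L:T}
Let $T$ be a dg functor from complexes to complexes.
\begin{enumerate}
\item The functor $T$ is exact and preserves quasi-isomorphisms.
\item The natural map $Z^i(T(\K)\otimes\Omega_\bullet)\to Z^iT(\Omega_\bullet)$ is a weak equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Over a field, short exact sequences split as graded spaces and quasi-isomorphisms are homotopy equivalences. This gives (1). Since $\Omega_\bullet$ is a simplicial resolution of the complex $\K$, it follows that $T(\K)\otimes\Omega_\bullet\to T(\Omega_\bullet)$ is a weak equivalence of simplicial resolutions of $T(\K)$. The functor $Z^i=\Mor(\K[-i],-)$ sends such a map to a weak equivalence \cite[Corollary 16.5.5]{Hir}.
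\end{proof}

We recall the deformation complex of \cite{Mar,MV}. As a graded space, it is $\gphi=\Hom_\Sigma(V,\End_X)[-1]$. Let $\mathfrak a$ be a nilpotent non-unital cdga and let $\alpha\in(\gphi\otimes\mathfrak a)^1$. The map $\varphi+\alpha$, defined on $V$, extends to a morphism of graded props $\varphi_\alpha:\mathcal F(V)\to\End_X\otimes(\K\oplus\mathfrak a)$. The brackets $\ell_k$ of $\gphi$ are determined, by polarization, by the formula
\begin{equation}\label{eq:MC}
\Phi(\alpha):=\sum_{k\ge1}\frac1{k!}\,\ell_k(\alpha,\dots,\alpha)=(d\circ\varphi_\alpha-\varphi_\alpha\circ\partial)|_V .
\end{equation}
Thus $\alpha$ is a Maurer--Cartan element exactly when $\varphi_\alpha$ is a morphism of dg props.

Put $P\{X\}(R)=\Map(P,\End_X\otimes R)$, pointed by $\varphi$. The following fact is well known, see \cite{Yal3}.

\begin{lem}\label{L:fixed}
The map $\MC_\bullet(\gphi\otimes\mm_R)\to\widehat{P\{X\}}(R)$ given by $\alpha\mapsto\varphi_\alpha$ is a weak equivalence.
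\end{lem}

\begin{proof}
Both sides are formal moduli problems, by (A1) and (A2). By (A1) we may therefore assume that $\mm_R^2=0$. The map $P\{X\}(R)\to P\{X\}(\K)$ is a Kan fibration, and \eqref{eq:MC} is now linear. So the fiber over $\varphi$ is $Z^1T(\Omega_\bullet)$, where
\[
T(\Lambda)=\Hom_\Sigma(V,\End_X\otimes\mm_R\otimes\Lambda)[-1]
\]
has the linear part of $\Phi$ as differential. Apply Lemma~\ref{L:T}(2).
\end{proof}

\subsection{The plus construction as a twisted semi-direct product}

For operations $\lambda$ of arity $(1,1)$ and $a$ of arity $(m,n)$ in a prop, put
\[
[\lambda,a]=\lambda^{(n)}\circ a-(-1)^{|\lambda||a|}\,a\circ\lambda^{(m)},\qquad
\lambda^{(n)}=\sum_{i=1}^n1^{\otimes i-1}\otimes\lambda\otimes1^{\otimes n-i}.
\]
This defines an action of the dg Lie algebra $\End(X)$ on $\End_X$, hence on the graded space $\gphi$. The \emph{twisted semi-direct product} $\gphi\rtimes_\xi\End(X)$ is the direct sum of the two $L_\infty$-algebras with two additional terms. The action is added to the binary bracket, and $\xi(\lambda)=[\varphi,\lambda]$ is added to the differential.

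The prop $P^+$ is obtained from $P$ by adjoining a generator $u$ of arity $(1,1)$ and degree $1$, with
\[
\partial^+u=u\circ u,\qquad \partial^+v=\partial v+[u,v]\quad(v\in V).
\]
The morphism $\varphi^+$ extends $\varphi$ by $\varphi^+(u)=0$.

\begin{prop}\label{P:plus}
There is an isomorphism $\gplus\cong\gphi\rtimes_\xi\End(X)$. A pair $(\alpha,\mu)$ of degree $1$ with coefficients in $\mathfrak a$ is a Maurer--Cartan element if and only if $d+\mu$ is a differential on $X\otimes(\K\oplus\mathfrak a)$ for which $\varphi_\alpha$ is a $P$-algebra structure.
\end{prop}

\begin{proof}
Write an element of $(\gplus\otimes\mathfrak a)^1$ as $(\alpha,\mu)$, where $\alpha$ is its restriction to $V$ and $-\mu$ is its value on $u$. In these coordinates, formula \eqref{eq:MC} for $P^+$ reads
\[
\big(\,\Phi(\alpha)+[\mu,\varphi]+[\mu,\alpha],\ \ d\mu+\mu^2\,\big).
\]
This is the Maurer--Cartan expression of the twisted semi-direct product, so the brackets agree. The second component is $(d+\mu)^2$. The first one sends $v\in V$ to $[d+\mu,\varphi_\alpha(v)]-\varphi_\alpha(\partial v)$.
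\end{proof}

\subsection{Deformations of the differential}

Let $\Def_I(R)$ be the component of $0$ in $\MC_\bullet(\End(X)\otimes\mm_R)$, and let $\Def_P(R)$ be its preimage in $\MC_\bullet(\gplus\otimes\mm_R)$. By (A1), the projection $(\alpha,\mu)\mapsto\mu$ gives a Kan fiber sequence
\begin{equation}\label{eq:top}
\MC_\bullet(\gphi\otimes\mm_R)\longrightarrow\Def_P(R)\longrightarrow\Def_I(R).
\end{equation}
Put $\mathfrak n_l=\End(X)\otimes\mm_R\otimes\Omega_l$. The simplicial group $\Gamma_\bullet=1+\mathfrak n_\bullet^0$ acts on the differentials $d+\mu$ by conjugation. It is contractible, because each simplicial vector space $\Omega^p_\bullet$ is. The stabilizer of $d$ is $\St_\bullet=1+Z^0\mathfrak n_\bullet$.

\begin{lem}[cf.\ \cite{Hin1}]\label{L:orbit}
The orbit of $d$ is $\Def_I(R)$. Thus $\Def_I(R)=\Gamma_\bullet/\St_\bullet$.
\end{lem}

\begin{proof}
The orbit is connected. So it suffices to show that every $l$-simplex $\mu$ is conjugate to its value $\mu_0$ at any vertex. Let $J\subset\mathfrak n_l$ be the ideal of elements vanishing at this vertex, with the differential
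\[
\delta x=dx+\mu x-(-1)^{|x|}x\mu_0 .
\]
It is acyclic, as one sees on the graded pieces of the finite $\mm_R$-adic filtration. The cocycle $\delta(1)=\mu-\mu_0$ lies in $J$, so it equals $-\delta x$ for some $x\in J^0$. Then $\gamma=1+x$ satisfies $(d+\mu)\gamma=\gamma(d+\mu_0)$.
\end{proof}

\section{Classification spaces of algebras over a prop}\label{S:Rezk}

The goal of this section is to prove Theorem~\ref{T:intro2}. We first suppose that every generator of $P$ has an output; the other case follows in Remark~\ref{R:dual}. Then $P$ has \emph{non-empty outputs}, meaning that $P(0,0)=\K$ and $P(m,0)=0$ for $m>0$. Morphisms out of $P$ only involve the arities $(m,n)$ with $n\ge1$. We therefore discard the other components of all endomorphism props, and work in the model category of props with non-empty outputs (A2).

\subsection{Factorizations}

In a dg category, a \emph{morphism} is a closed map of degree $0$, and a \emph{weak equivalence} is a chain homotopy equivalence. A \emph{fibration} is a morphism which has a section of degree $0$, not necessarily closed. It is \emph{acyclic} if it is also a weak equivalence.

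\begin{defn}
A \emph{context} is a symmetric monoidal dg category $\E$ with finite direct sums, together with a fibration $\epsilon:C\to\mathbf 1$ from a contractible object to the unit.
\end{defn}

The category $\M_S$ is a context with $C=\cone(\id_S)[-1]$, and so is $\M_S^{op}$ with $C=\cone(\id_S)$. A context $\E$ gives rise to two kinds of new ones, with the same $C$.
\begin{itemize}
\item For a cdga $\Lambda$, the context $\E\otimes\Lambda$ has the objects of $\E$, and its hom complexes are those of $\E$ tensored with $\Lambda$.
\item For a category $\J$, the context $\E^\J$ consists of the $\J$-diagrams in $\E$, with the objectwise tensor product and the complexes of natural transformations.
\end{itemize}
We write $\End_D$ for the endomorphism prop of a diagram $D\in\E^\J$. \emph{A $P$-algebra in $\E^\J$ is the same thing as a functor $\J\to\PAlg(\E)$.}

Given a morphism $f:B\to B'$ in $\E$, put $Y_f=B\oplus(C\otimes B')$. Let $j:B\to Y_f$ be the inclusion, let $q:Y_f\to B$ be the projection, and let $q'=(f,\epsilon\otimes1):Y_f\to B'$. Then $qj=\id$ and $q'j=f$, and both $j$ and $q$ are weak equivalences. A section of $\epsilon$ provides a section $(s,s')$ of $(q,q'):Y_f\to B\oplus B'$. Since $qs'=0$ and $q's=0$, the morphism
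\[
\pi_n=(q^{\otimes n},q'^{\otimes n}):Y_f^{\otimes n}\longrightarrow B^{\otimes n}\oplus B'^{\otimes n}
\]
has the section $(s^{\otimes n},s'^{\otimes n})$ for $n\ge1$. This is the only point at which we need $n\geq1$.

\begin{lem}\label{L:fact}
Let $\E$ be a context.
\begin{enumerate}
\item If $f:B\to B'$ is a morphism of $P$-algebras in $\E$, then $Y_f$ has a $P$-algebra structure for which $j$, $q$ and $q'$ are morphisms of algebras.
\item If $\psi,\psi':P\to\End_M$ are homotopic, then $Y_{\id_M}$ has a $P$-algebra structure for which $q$ and $q'$ are morphisms of algebras to $(M,\psi)$ and $(M,\psi')$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $P$ is cofibrant, it suffices to show that the restriction $\End_{(j,q,q')}\to\End_f$ is an acyclic fibration of props. Write $Y_f^{\otimes m}=B^{\otimes m}\oplus L$. Every summand of $L$ has a tensor factor $C$, so $L$ is contractible.

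A lift of $(a,a')\in\End_f(m,n)$ is a map $y:Y_f^{\otimes m}\to Y_f^{\otimes n}$ which commutes with $j$, $q$ and $q'$. The condition for $j$ prescribes $y$ on $B^{\otimes m}$, and the other two conditions then hold on that summand. On $L$ they say that
\[
\pi_n\circ y|_L=(a\,q^{\otimes m},\,a'q'^{\otimes m})|_L .
\]
In arity $(m,n)$, our map is therefore a base change of
\[
(\pi_n)_*:\Hom(L,Y_f^{\otimes n})\longrightarrow\Hom(L,B^{\otimes n}\oplus B'^{\otimes n}),
\]
which is a surjection between acyclic complexes.

(2) In the same way, $\End_{(q,q')}\to\End_M\times\End_M$ is in each arity a base change of the surjection $\Hom(Y_{\id}^{\otimes m},\pi_n)$. So it is a fibration of props. The morphism $(\psi,\psi)$ lifts along it by (1). Hence the homotopic morphism $(\psi,\psi')$ lifts too, by (A2).
\end{proof}

\subsection{The fiber sequence}

Let $\A_l$ be the following category. Its objects are the pairs $(M,\psi)$ with $M\in\E$ and $\psi:P\to\End_M\otimes\Omega_l$, that is, the $P$-algebras in $\E\otimes\Omega_l$. Its morphisms are the acyclic fibrations of $\E$ which commute with these structures. The simplicial category $\A_\bullet$ is natural for symmetric monoidal dg functors of $\E$.

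\begin{thm}\label{T:Rezk}
For every context $\E$, the natural maps
\[
\N w\PAlg(\E)\longleftarrow\N\A_0\longrightarrow|\N\A_\bullet|
\]
are weak equivalences. For every $M\in\E$, the inclusion of objects gives a homotopy fiber sequence
\[
\Map(P,\End_M)\longrightarrow|\N\A_\bullet|\longrightarrow\N w\E
\]
over $M$.
\end{thm}

\begin{proof}
\emph{Step 1: the left-hand map.} We use Quillen's Theorem A, see (A3). Fix an algebra $B$. Let $\J$ be the category whose objects are the weak equivalences of algebras $f:B\to B'$, and whose morphisms are the acyclic fibrations of algebras under $B$. These $f$ together form a single morphism of $P$-algebras in $\E^\J$, with constant source. Lemma~\ref{L:fact}(1), applied to this morphism, makes $Y_f$ a $P$-algebra functorially in $f$.

If $h$ is an acyclic fibration, so is $1\oplus(C\otimes h)$. Hence $f\mapsto(j:B\to Y_f)$ is an endofunctor of $\J$. The acyclic fibrations $q$ and $q'$ are natural transformations from it to the constant functor at $\id_B$ and to the identity functor. So $\N\J$ is contractible.

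\emph{Step 2: the right-hand map.} It suffices to show that each $\A_0\to\A_l$ is a homotopy equivalence on nerves. Evaluation at the vertex $0$ is a retraction. The other composite sends $(M,\psi)$ to $(M,\psi_0)$, where $\psi_0$ is the constant family with the same value at $0$.

Take $\J=\A_l$, and let $U\in(\E\otimes\Omega_l)^\J$ be the forgetful diagram. It carries two $P$-algebra structures, $\psi$ and $\psi_0$. Let $Q$ be the endomorphism prop of $U$ in $(\E\otimes\Omega_l\otimes\Omega_1)^\J$. By Lemma~\ref{L:T}(1), applied in each arity, $Q$ is a path object for $\End_U$. The linear contraction of the simplex onto its vertex $0$ gives a morphism $\Omega_l\to\Omega_l\otimes\Omega_1$, and thereby a homotopy $P\to Q$ between $\psi$ and $\psi_0$.

By Lemma~\ref{L:fact}(2), the diagram $Y_{\id_U}$ becomes an endofunctor of $\A_l$. It has natural transformations $q$ and $q'$ to the identity and to $(M,\psi)\mapsto(M,\psi_0)$. These two functors are therefore homotopic.

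\emph{Step 3: the fiber.} For chains $B=(B_0\to\dots\to B_k)$ and $D=(D_0\to\dots\to D_k)$ in $\E$, we have
\begin{equation}\label{eq:chain}
\Hom(B,D)=\Hom(B_0,D_0)\times_{\Hom(B_0,D_1)}\Hom(B_{\ge1},D_{\ge1}).
\end{equation}
Suppose that $D$ is a chain of acyclic fibrations. So is $D^{\otimes n}$, and \eqref{eq:chain} shows that $\End_D\to\End_{D_{\ge1}}$ is an acyclic fibration. By induction, $\End_D\to\End_{D_k}$ is a quasi-isomorphism. The same then holds for every $\End_D\to\End_{D_i}$, because $\End_{D_i}(m,n)$ and $\End_{D_k}(m,n)$ both map to $\Hom(D_i^{\otimes m},D_k^{\otimes n})$ by quasi-isomorphisms which agree on $\End_D(m,n)$.

In degree $k$ of the nerve, $\N\A_\bullet$ is the simplicial set $\coprod_D\Map(P,\End_D)$, where $D$ runs over these chains. We have just seen that all simplicial operators induce weak equivalences between the summands. By (A3), $\Map(P,\End_M)$ is the homotopy fiber of the map from $|\N\A_\bullet|$ to the nerve of the category of acyclic fibrations of $\E$. That nerve is equivalent to $\N w\E$, by Step 1 for $P=I$.
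\end{proof}

\begin{rem}\label{R:dual}
Suppose instead that every generator of $P$ has an input. Then the opposite prop has non-empty outputs, and its algebras in $\M_S^{op}$ form the category $\PAlg(\M_S)^{op}$. A category and its opposite have the same classifying space. So Theorem~\ref{T:Rezk} holds for $P$ and $\E=\M_S$, provided that $\A_\bullet$ is defined using the acyclic fibrations of $\M_S^{op}$. From now on both cases are allowed.
\end{rem}

\subsection{Homotopy automorphisms as loops}

Put $\N_P(S)=\N w\PAlg(\M_S)$, pointed by $A\otimes S$.

\begin{prop}\label{P:core}
The canonical map from $\N_P(S)$ to the maximal $\infty$-groupoid of $\PAlg(\M_S)[w^{-1}]$ is an equivalence. In particular, $G_P(A)\simeq\Omega_*\N_P$ as group-valued functors.
\end{prop}

\begin{proof}
After passing to opposites if necessary, $P$ has non-empty outputs and acts in $\E=\M_S$ or $\M_S^{op}$. Let $W^P_k$ be the nerve of the category of chains $B_0\to\dots\to B_k$ of $P$-algebras and objectwise weak equivalences. By (A5), it suffices to show that $W^P$ is a complete Segal space.

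Let $\E_k\subset\E^{[k]}$ be the context formed by the chains of fibrations. For $D\in\E_k$, formula \eqref{eq:chain} is a pullback along a surjection. By induction on $k$, an objectwise weak equivalence in $\E_k$ induces a quasi-isomorphism on each $\Hom(B,-)$, and so is a weak equivalence of $\E_k$. Moreover, every chain of algebras maps by an objectwise weak equivalence to a chain of fibrations of algebras: apply the factorization $f=q'j$ of Lemma~\ref{L:fact}(1) repeatedly, starting from the right. This is functorial, since we may do it in $\E^\J$ with $\J$ the category of all chains. Hence $W^P_k\simeq\N w\PAlg(\E_k)$.

By Theorem~\ref{T:Rezk}, the homotopy fiber of $W^P_k\to W^I_k$ over $D\in\E_k$ is therefore $\Map(P,\End_D)$. By \eqref{eq:chain},
\[
\End_D=\End_{D_0\to D_1}\times_{\End_{D_1}}\End_{D_{\ge1}}
\]
is a pullback along a fibration, so $\Map(P,-)$ sends it to a homotopy pullback. Thus the Segal condition for $W^I$, which holds by (A5), implies the Segal condition for $W^P$.

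Finally, an invertible arrow of this Segal space induces an isomorphism on cohomology. So it lies in the union of those components of $W^P_1$ whose vertices are weak equivalences $f:B_0\to B_1$. The natural transformation $f\to\id_{B_1}$ shows that the degeneracy maps $W^P_0$ to this union by a homotopy equivalence. This is completeness.
\end{proof}

\section{The tangent Lie algebra of homotopy automorphisms}\label{S:main}

We now compare the fiber sequence \eqref{eq:top} with that of Theorem~\ref{T:Rezk}.

\subsection{Polynomial families of algebras}

For an Artinian cdga $R$, put
\[
F_P(R)=|\N_P(R\otimes\Omega_\bullet)| .
\]
Let $\haut(X\otimes R)$ be the simplicial monoid whose $l$-simplices are the self weak equivalences of the $R\otimes\Omega_l$-module $X\otimes R\otimes\Omega_l$.

\begin{prop}\label{P:families}\leavevmode
\begin{enumerate}
\item The map $\N_P(R)\to F_P(R)$ is a weak equivalence.
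\item The inclusion of objects gives a homotopy fiber sequence
\[
P\{X\}(R)\longrightarrow F_P(R)\longrightarrow F_I(R).
\]
\item The inclusion of morphisms $\haut(X\otimes R)\to\Omega_*F_I(R)$ is a weak equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We show that each $\N_P(R)\to\N_P(R\otimes\Omega_l)$ is a weak equivalence. Extension and restriction of scalars along $R\to R\otimes\Omega_l$ preserve cofibrant modules and weak equivalences. The unit and counit of this adjunction are weak equivalences. This settles the case $P=I$. By Theorem~\ref{T:Rezk}, it remains to see that $\End_M\to\End_{M\otimes\Omega_l}$ is a quasi-isomorphism for $M\in\M_R$. This is Lemma~\ref{L:T}(1) for $T=\Hom_R(M^{\otimes m},M^{\otimes n}\otimes-)$.

(2) Take $\E=\M_R$ in Theorem~\ref{T:Rezk}, and note that $\End_{X\otimes R}=\End_X\otimes R$. The functors $(M,\psi)\mapsto(M\otimes\Omega_l,\psi)$ define a map $|\N\A_\bullet|\to F_P(R)$ over $\N_I(R)\to F_I(R)$. Both maps are weak equivalences by (1); for the first one, precompose with the weak equivalence $\N\A_0\to|\N\A_\bullet|$. So the fiber sequence of Theorem~\ref{T:Rezk} gives the one stated.

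(3) Let $\mathcal C_l$ have the objects of $\M_R$, and let its morphisms $M\to M'$ be the $R\otimes\Omega_l$-linear weak equivalences $M\otimes\Omega_l\to M'\otimes\Omega_l$. The fully faithful functor $\mathcal C_l\to w\M_{R\otimes\Omega_l}$ is a homotopy equivalence on nerves. Indeed, restriction of scalars is a homotopy inverse, and the counit provides both homotopies. So $F_I(R)\simeq|\N\mathcal C_\bullet|$. Now $\mathcal C_\bullet$ is a simplicially enriched category. Chain homotopic maps are joined by a $1$-simplex, so $\pi_0\mathcal C_\bullet$ is a groupoid, and (A4) applies.
\end{proof}

\subsection{The comparison map}

By Proposition~\ref{P:plus}, an $l$-simplex $(\alpha,\mu)$ of $\Def_P(R)$ defines a $P$-algebra
\[
(X\otimes R\otimes\Omega_l,\ d+\mu,\ \varphi_\alpha)
\]
over $R\otimes\Omega_l$. By Lemma~\ref{L:orbit}, its underlying module is isomorphic to the one with $\mu=0$, hence is cofibrant. So this algebra is a vertex of $\N_P(R\otimes\Omega_l)$, and we obtain a pointed map $\Def_P(R)\to F_P(R)$, natural in $R$. Since $\Def_P(\K)$ is a point, it lifts canonically to
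\[
\tau_P:\Def_P(R)\longrightarrow\widehat F_P(R).
\]

\begin{lem}\label{L:complexes}
The map $\Omega_*\tau_I$ is a weak equivalence.
\end{lem}

\begin{proof}
An element $\gamma\in\Gamma_l$ is an isomorphism from the module with differential $d$ to the module with differential $\gamma d\gamma^{-1}$, and it reduces to the identity modulo $\mm_R$. Regarding these isomorphisms as paths, we get a map from the principal fibration $\Gamma_\bullet\to\Def_I(R)$ to the path fibration of $\widehat F_I(R)$, which covers $\tau_I$. Both total spaces are contractible. So $\Omega_*\tau_I$ is identified with the map on fibers, which by Proposition~\ref{P:families}(3) is the inclusion
\[
\St_\bullet\longrightarrow\hofib\big(\haut(X\otimes R)\to\haut(X)\big).
\]
An endomorphism of $X\otimes R\otimes\Omega_l$ is a weak equivalence as soon as its value at one vertex is. Hence $\haut(X\otimes R)$ is a union of components of the simplicial vector space $Z^0\Hom(X,X\otimes R\otimes\Omega_\bullet)$. Reduction modulo $\mm_R$ is a split surjection of simplicial vector spaces, so $\haut(X\otimes R)\to\haut(X)$ is a Kan fibration. Its fiber is
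\[
1+Z^0\Hom(X,X\otimes\mm_R\otimes\Omega_\bullet),
\]
all these elements being invertible because $\mm_R$ is nilpotent. The inclusion of $\St_\bullet$ in this fiber is a weak equivalence by Lemma~\ref{L:T}(2).
\end{proof}

\begin{thm}\label{T:main}
The map $\tau_P$ induces an equivalence of groups
\[
\Omega_*\MC_\bullet(\gplus\otimes\mm_R)\simeq\widehat G_P(A)(R),
\]
natural in $R$ and compatible with the forgetful maps to the case $P=I$.
\end{thm}

\begin{proof}
By \eqref{eq:top} and Proposition~\ref{P:families}(2), we have a map of homotopy fiber sequences
\[
\xymatrix{
\MC_\bullet(\gphi\otimes\mm_R)\ar[r]\ar[d]&\Def_P(R)\ar[r]\ar[d]^{\tau_P}&\Def_I(R)\ar[d]^{\tau_I}\\
\widehat{P\{X\}}(R)\ar[r]&\widehat F_P(R)\ar[r]&\widehat F_I(R).
}
\]
The left map is a weak equivalence by Lemma~\ref{L:fixed}, and $\Omega_*\tau_I$ is one by Lemma~\ref{L:complexes}. In each row, the loop space of the middle term is the homotopy fiber of the connecting map from the loops on the right term to the left term. Hence $\Omega_*\tau_P$ is a weak equivalence.

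Its source is $\Omega_*\MC_\bullet(\gplus\otimes\mm_R)$, because $\Def_P(R)$ is a union of components of this Maurer--Cartan space. Its target is $\widehat G_P(A)(R)$, by Propositions~\ref{P:families}(1) and~\ref{P:core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:intro}]
By Theorem~\ref{T:main} and (A1), $\widehat G_P(A)$ is a derived formal group with Lie algebra $\gplus$. With Proposition~\ref{P:plus}, this gives (3). The forgetful map corresponds to the surjection $\gplus\to\End(X)$, whose kernel is $\gphi$. This gives (2). Finally, the unit of $R$ splits the morphism of groups $G_P(A)(R)\to G_P(A)(\K)$, so that
\[
G_P(A)(R)\simeq\widehat G_P(A)(R)\times G_P(A)(\K)
\]
as spaces, naturally in $R$. The product of a formal moduli problem with a constant functor is infinitesimally cohesive. This gives (1).
\end{proof}

\section{Concluding remarks}

We end with some comments on the hypotheses.

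\subsection{Units and counits}

When a prop has operations without inputs as well as operations without outputs, Theorem~\ref{T:intro}(2) and (3) can fail.

\begin{example}\label{E:counter}
Let $P$ be the free properad, with zero differential, on two generators of degree $0$: a unit $a$ of arity $(0,1)$ and a counit $b$ of arity $(1,0)$. Let $A$ be the zero algebra. Then $\gphi$, $\End(X)$ and $\gplus$ all vanish.

An $R$-linear $P$-algebra is a diagram $R\xrightarrow{a}M\xrightarrow{b}R$, and morphisms of algebras preserve the element $ba\in Z^0R$. The algebras with $ba=0$ form the model category of factorizations of the zero map $R\to R$. Its cofibrant objects have cofibrant underlying modules, so we may compute $G_P(A)(R)$ there.

A cofibrant replacement of $0$ is $\cone(\id_R)$, with $a$ the inclusion and $b=0$. A fibrant replacement is $\cone(\id_R)[-1]$, with $a=0$ and $b$ the projection. A morphism from the first to the second is a map of modules from $\operatorname{coker}a=R[1]$ to $\ker b=R[-1]$. The mapping space is thus $Z^{-2}(R\otimes\Omega_\bullet)$, and all its points are equivalences. For $R=\K\oplus\K[2]$ we get $\pi_0\widehat G_P(A)(R)\cong\K$. So $\widehat G_P(A)$ is not trivial.
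\end{example}

The same example shows that the restriction cannot be omitted from Theorem~\ref{T:intro2}(1).

\subsection{Independence of choices}

\begin{rem}
Section~\ref{S:Rezk} uses only that $P$ is cofibrant with non-empty outputs or non-empty inputs. By Theorem~\ref{T:Rezk}, a quasi-isomorphism $P'\to P$ of such props induces weak equivalences $\N_P(S)\to\N_{P'}(S)$. Taking $P'$ quasi-free extends Theorem~\ref{T:intro} to all of them, the deformation complexes being those of $P'$.
\end{rem}

\begin{rem}\label{R:artin}
In \cite{Lur,GY}, the finiteness conditions on an Artinian cdga are imposed only on its cohomology. This leads to an equivalent theory of formal moduli problems \cite{Pri1,Pri2}. The functor $G_P(A)$ does not depend on the choice of models either. Indeed, a quasi-isomorphism $S\to S'$ of cdgas induces a Quillen equivalence on modules, and quasi-isomorphisms $\End_M\to\End_{M\otimes_SS'}$ for $M$ cofibrant. By Theorem~\ref{T:Rezk}, it induces a weak equivalence $\N_P(S)\to\N_P(S')$.
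\end{rem}

\section{Appendix: recollections on homotopical algebra}

Here are the general results quoted in the text.

\begin{itemize}
\item[(A1)] \emph{Formal moduli problems.} A functor from Artinian cdgas to spaces is infinitesimally cohesive if it preserves weak equivalences and sends pullbacks of surjections to homotopy pullbacks. It is a formal moduli problem if moreover its value on $\K$ is contractible. The assignment $g\mapsto(R\mapsto\MC_\bullet(g\otimes\mm_R))$ is an equivalence from the $\infty$-category of $L_\infty$-algebras to that of formal moduli problems. A morphism of formal moduli problems is an equivalence if it is so on the square-zero extensions $\K\oplus\K[i]$, $i\ge0$ \cite{Lur,Pri1,Pri2}. The functor $\Omega_*$ is an equivalence from formal moduli problems to their group objects, the derived formal groups \cite[Proposition 2.15]{BKP}. These two equivalences define $\Lie$. Finally, $\MC_\bullet$ sends surjections of nilpotent $L_\infty$-algebras to Kan fibrations \cite{Hin1,Get}.

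\item[(A2)] \emph{Props.} Dg props form a model category whose weak equivalences and fibrations are the aritywise quasi-isomorphisms and surjections \cite[Theorem 5.5]{Fre}. So do props with non-empty outputs, being the algebras over a colored operad in characteristic zero \cite{Hin3}. For $P$ cofibrant, $\Map(P,-)$ preserves weak equivalences, fibrations and pullbacks, because $Q\otimes\Omega_\bullet$ is a simplicial resolution of $Q$ \cite{Yal3}. As in any model category, if a morphism with cofibrant source lifts along a fibration, then so does every homotopic morphism.

\item[(A3)] \emph{Quillen's criteria} \cite[\S1]{Qui}, \cite[Chapter IV]{GJ}. A functor $\iota$ induces a weak equivalence on nerves if all the comma categories $B\downarrow\iota$ are contractible. Next, consider a map from a simplicial space $E_\bullet$ to a simplicial set $K$, such that every simplicial operator induces weak equivalences between the fibers over simplices. Then the fiber over a vertex is the homotopy fiber of $|E_\bullet|\to K$.

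\item[(A4)] \emph{Simplicial categories} \cite{DK}. If $\mathcal C$ is a simplicially enriched category and $\pi_0\mathcal C$ is a groupoid, then the natural map from $\mathcal C(M,M)$ to the loop space of $|\N\mathcal C|$ at $M$ is a weak equivalence.

\item[(A5)] \emph{Classification diagrams.} For a relative category $(\mathcal C,w)$, the $\infty$-category presented by the simplicial space $[k]\mapsto\N w(\mathcal C^{[k]})$ is $\mathcal C[w^{-1}]$ \cite{BK,MG}. In particular, if this simplicial space is a complete Segal space up to levelwise equivalence, then $\N w\mathcal C$ is the maximal $\infty$-groupoid of $\mathcal C[w^{-1}]$. This is the case for a model category with functorial factorizations \cite{Rez2,LM}, and hence, by cofibrant replacement, for its subcategory of cofibrant objects.
\end{itemize}

\end{document}
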